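\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The factor two in the Frank--Loss bound]{Where does the factor two in the Frank--Loss bound come from?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank and Loss proved that a magnetic field on $\R^3$ can have a zero mode only if its $L^{3/2}$ norm is at least twice the Sobolev constant. We give a short proof under the same assumptions. Plancherel's theorem, applied to the gauge invariant matrix $\psi\psi^*/|\psi|$, shows that the magnetic kinetic energy of a zero mode $\psi$ is at least twice the kinetic energy of $|\psi|$. The theorem then follows from the inequalities of H\"older and Sobolev. No refined Kato inequality, regularized test function or conformal change of metric is used, and the argument works in every dimension $d\ge3$.
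\end{abstract}

\maketitle

\section{Introduction}

A magnetic field can bind an electron at energy zero without the help of an electric potential. That is, for suitable real vector potentials $A$ the equation
\begin{equation}\label{zeromode}
\sigma\cdot(-i\nabla-A)\psi=0
\end{equation}
has a decaying solution $\psi:\R^3\to\C^2$, where $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices. Such zero modes were first constructed by Loss and Yau \cite{LY}. They cause a one-electron atom in a self-generated magnetic field to collapse when its nuclear charge is large \cite{FLL}, so one would like to know how strong the field $B=\curl A$ must be to produce one.

There is a standard first answer. Write $\nabla_A=\nabla-iA$. Squaring the operator in \eqref{zeromode} gives
\begin{equation}\label{standard}
\int_{\R^3}|\nabla_A\psi|^2\,dx=\int_{\R^3}\langle\psi,\sigma\cdot B\,\psi\rangle\,dx\le\|B\|_{3/2}\|\psi\|_6^2 .
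\end{equation}
The left side can be bounded below by the diamagnetic inequality $|\nabla_A\psi|\ge|\nabla|\psi||$ and the Sobolev inequality \cite[Theorem 8.3]{LL}, which for $u\in H^1(\R^d)$, $d\ge3$, reads
\begin{equation}\label{sobolev}
\|\nabla u\|_2^2\ge S_d\,\|u\|_{2d/(d-2)}^2,\qquad S_d=\frac{d(d-2)}4\,|\Sp^d|^{2/d}.
\end{equation}
The outcome is $\|B\|_{3/2}\ge S_3$. Frank and Loss \cite[Theorem 1.1]{FL} discovered that this bound can be doubled.

\begin{theorem}[Frank--Loss]\label{main}
Let $A\in L^3(\R^3:\R^3)$ with $B=\curl A\in L^{3/2}(\R^3:\R^3)$, and let $3/2<p<\infty$. If some $0\not\equiv\psi\in L^p(\R^3:\C^2)$ satisfies \eqref{zeromode} in the sense of distributions, then
$$
\|B\|_{3/2}\ge2\,S_3 .
$$
\end{theorem}

The assumption on $A$ places no restriction on the field. Every divergence free $B\in L^{3/2}$ has a potential in $L^3$, given by the Biot--Savart law, and this is the potential used in \cite{FL}.

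The proof in \cite{FL} starts from the refined Kato inequality $|\nabla_A\psi|^2\ge\frac32|\nabla|\psi||^2$ for zero modes; see also \cite{CGH}. Inserted into \eqref{standard}, this gives only $\frac32S_3$. To reach $2S_3$, Frank and Loss estimate the gradient of $|\psi|^{1/2}$ instead. They test the squared equation against $\psi/(|\psi|^2+\varepsilon^2)^{1/2}$, relate the result to $\nabla(|\psi|^2+\varepsilon^2)^{1/4}$ by a further identity, and let $\varepsilon\to0$. A second approach, on closed spin manifolds, is due to Julio-Batalla \cite{JB}. He solves a weighted eigenvalue problem for the conformal Laplacian and changes the metric by means of the first eigenfunction. Finally, Wang and Zhang \cite{WZ1,WZ2} have recently obtained the sharp constant $4S_3$. In three dimensions their proof combines a Kato-type identity with a sharp Sobolev inequality for the curl, which is the main result of \cite{WZ1}.

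The purpose of this note is a simpler proof of Theorem \ref{main}; we do not recover the sharp constant. It turns out that the standard argument can be kept as it is, because for zero modes the \emph{integrated} diamagnetic inequality holds with a factor two:
\begin{equation}\label{two}
\int_{\R^3}|\nabla_A\psi|^2\,dx\ge2\int_{\R^3}|\nabla|\psi||^2\,dx .
\end{equation}
To prove this we apply the identity $\|\sigma\cdot\nabla M\|_2=\|\nabla M\|_2$, in which no magnetic field appears, to the matrix $M=\psi\psi^*/|\psi|$, and expand both sides by Pythagoras' theorem.

The factor two does not depend on the dimension. Let $\gamma_1,\dots,\gamma_d$ be Hermitian $N\times N$ matrices with $\gamma_j\gamma_k+\gamma_k\gamma_j=2\delta_{jk}$, and put $B_{jk}=\partial_jA_k-\partial_kA_j$ and $|B|^2=\sum_{j<k}B_{jk}^2$.

\begin{theorem}\label{general}
Let $d\ge3$, $\nu=\lfloor d/2\rfloor$ and $\frac d{d-1}<p<\infty$, and let $A\in L^d(\R^d:\R^d)$ with $B_{jk}\in L^{d/2}(\R^d)$. If some $0\not\equiv\psi\in L^p(\R^d:\C^N)$ satisfies $\gamma\cdot(-i\nabla-A)\psi=0$ in the sense of distributions, then
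$$
\|B\|_{d/2}\ge2\,\nu^{-1/2}S_d .
$$
\end{theorem}

In place of our factor $2$, \cite[Theorem 1.3]{FL} has $\frac{d-1}{d-2}$, which is smaller for $d\ge4$. The much longer argument of \cite{WZ2} gives $2\,\frac{d-1}{d-2}$, which is sharp for odd $d$.

To our knowledge \eqref{two} is new, but its ingredients have a history. The traceless part of $\psi\psi^*$ is the spin density, from which Loss and Yau built their examples. The splitting of the kinetic energy into contributions of density, current and spin is familiar for the Pauli equation; see, e.g., \cite{T}. The closest work is \cite[Sections 3 and 4]{WZ2}, where this splitting and an integration by parts for a two-form quadratic in $\psi/|\psi|$ are used to estimate the remainder in the refined Kato inequality. The idea of applying a second Weitzenb\"ock formula to an expression quadratic in the spinor also occurs in Seiberg--Witten theory \cite{Le}.

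We first show that zero modes belong to $H^1$ and then prove Theorem \ref{main}. The last two sections, which are not needed for that proof, contain comments on \eqref{two} and the proof of Theorem \ref{general}.

\section{Integrability of zero modes}

We shall often use that
\begin{equation}\label{clifford}
|(\sigma\cdot k)\zeta|=|k|\,|\zeta|\qquad\text{for } k\in\R^3,\ \zeta\in\C^2 .
\end{equation}
In this section we also need the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL} on $\R^d$, in the form
\begin{equation}\label{hls}
\big\||x|^{1-d}*f\big\|_r\le C\,\|f\|_q,\qquad \frac1q=\frac1r+\frac1d,\quad \frac d{d-1}<r<\infty .
\end{equation}

\begin{lemma}\label{regularity}
Let $A\in L^3(\R^3:\R^3)$ and $3/2<p<\infty$. Every distributional solution $\psi\in L^p(\R^3:\C^2)$ of \eqref{zeromode} belongs to $H^1(\R^3:\C^2)$.
\end{lemma}

This is known from \cite{FL}, and we start from the same integral equation. We replace the duality argument given there by a Neumann series that converges in several spaces at once, a device known as regularity lifting \cite{CL}.

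\begin{proof}
Let $\Gamma(x)=i\sigma\cdot x/(4\pi|x|^3)$ be the fundamental solution of $-i\sigma\cdot\nabla$, and for $a\in L^3(\R^3:\R^3)$ put $T_a\phi=\Gamma*(\sigma\cdot a\,\phi)$. By \eqref{hls} and H\"older's inequality,
$$
\|T_a\phi\|_r\le C_r\|a\|_3\|\phi\|_r,\qquad 3/2<r<\infty .
$$
The function $\psi-T_A\psi\in L^p$ is annihilated by $\sigma\cdot\nabla$. It is therefore harmonic, and so it vanishes by the mean value property.

Let $E=\{x:|x|+|\psi(x)|\le R\}$ and $a=1_{E^c}A$. By dominated convergence $\|a\|_3\to0$ as $R\to\infty$, so we can fix $R$ such that $T_a$ has norm at most $1/2$ on each of $L^p$, $L^2$ and $L^6$. The function $1_E\psi$ is bounded and has bounded support, so $h=T_A(1_E\psi)$ lies in all three spaces. Iterating the equation $\psi=T_A\psi=h+T_a\psi$ in $L^p$, we obtain
$$
\psi=\sum_{n=0}^\infty T_a^nh .
$$
This series also converges in $L^2$ and in $L^6$. Hence $\psi\in L^2\cap L^6$ and $-i\sigma\cdot\nabla\psi=\sigma\cdot A\,\psi\in L^2$. Taking Fourier transforms and using \eqref{clifford}, we find $\psi\in H^1$.
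\end{proof}

\section{Proof of Theorem \ref{main}}

Spinors are column vectors, with $\langle\zeta,\omega\rangle=\zeta^*\omega$, and matrices carry the Hilbert--Schmidt inner product. Thus $|\zeta\omega^*|=|\zeta|\,|\omega|$, and $\zeta_1\omega_1^*$ is orthogonal to $\zeta_2\omega_2^*$ whenever $\zeta_1\perp\zeta_2$ or $\omega_1\perp\omega_2$. The following lemma is the main step.

\begin{lemma}\label{diamagnetic}
Let $A:\R^3\to\R^3$ be measurable and let $\psi\in H^1(\R^3:\C^2)$ satisfy \eqref{zeromode} almost everywhere. Then
$$
2\int_{\R^3}|\nabla|\psi||^2\,dx\le\int_{\R^3}|\nabla_A\psi|^2\,dx .
$$
\end{lemma}

\begin{proof}
Put $u=|\psi|$ and $M=\psi\psi^*/|\psi|$, with $M=0$ where $\psi=0$. As functions of $\psi$, both are smooth away from the origin and homogeneous of degree one, hence Lipschitz. Consequently $u,M\in H^1$, the usual chain rule holds almost everywhere on $\{\psi\ne0\}$, and $\nabla\psi$, $\nabla u$ and $\nabla M$ vanish almost everywhere on $\{\psi=0\}$. (To see this, restrict to the lines on which $\psi$ is absolutely continuous.) We may therefore compute on $\{\psi\neq0\}$.

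Let $\eta=\psi/u$ and $\partial_j^A=\partial_j-iA_j$. Since $A$ is real, $\re\langle\eta,\partial_j^A\psi\rangle=\partial_ju$, so we can write
\begin{equation}\label{split}
\partial_j^A\psi=(\partial_ju+iv_j)\,\eta+\xi_j\qquad\text{with } v_j\in\R,\quad \xi_j\perp\eta .
\end{equation}
With $|\xi|^2=\sum_j|\xi_j|^2$, this gives
\begin{equation}\label{first}
|\nabla_A\psi|^2=|\nabla u|^2+|v|^2+|\xi|^2 .
\end{equation}
Next, $\partial_j(\psi\psi^*)=(\partial_j^A\psi)\psi^*+\psi(\partial_j^A\psi)^*$, because the terms containing $A_j$ cancel. Hence
\begin{equation}\label{derivative}
\begin{split}
\partial_jM&=(\partial_j^A\psi)\eta^*+\eta(\partial_j^A\psi)^*-(\partial_ju)\,\eta\eta^*\\
&=(\partial_j^A\psi)\eta^*-iv_j\,\eta\eta^*+\eta\xi_j^* .
\end{split}
\end{equation}

We use this formula in two ways. Inserting \eqref{split} once more, we get $\partial_jM=(\partial_ju)\,\eta\eta^*+\xi_j\eta^*+\eta\xi_j^*$. These three matrices are mutually orthogonal, so
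\begin{equation}\label{second}
|\nabla M|^2=|\nabla u|^2+2|\xi|^2 .
\end{equation}
If instead we multiply \eqref{derivative} from the left by $\sigma_j$ and sum over $j$, the first term drops out by \eqref{zeromode}, leaving
$$
\sigma\cdot\nabla M=-i(\sigma\cdot v)\eta\,\eta^*+\sum_{j=1}^3\sigma_j\eta\,\xi_j^* .
$$
The first matrix on the right has norm $|v|$. It is orthogonal to the other three, which have norms $|\xi_j|$. Thus
\begin{equation}\label{third}
|\sigma\cdot\nabla M|^2\le|v|^2+\big(|\xi_1|+|\xi_2|+|\xi_3|\big)^2\le|v|^2+3|\xi|^2 .
\end{equation}
Adding \eqref{first} and \eqref{second} and subtracting \eqref{third}, we arrive at
$$
2|\nabla u|^2\le|\nabla_A\psi|^2+|\nabla M|^2-|\sigma\cdot\nabla M|^2 .
$$
The last two terms cancel upon integration, by Plancherel's theorem and \eqref{clifford} applied to the columns of $M$.
\end{proof}

It remains to justify the well-known identity in \eqref{standard} for rough fields.

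\begin{lemma}\label{square}
If $A\in L^3(\R^3:\R^3)$, $B=\curl A\in L^{3/2}(\R^3:\R^3)$ and $\psi\in H^1(\R^3:\C^2)$, then
$$
\|\nabla_A\psi\|_2^2=\|\sigma\cdot\nabla_A\psi\|_2^2+\int_{\R^3}\langle\psi,\sigma\cdot B\,\psi\rangle\,dx .
$$
\end{lemma}

\begin{proof}
For smooth $A$ and $\psi\in C_c^\infty$ this is the quadratic form of Pauli's identity $(\sigma\cdot(-i\nabla-A))^2=(-i\nabla-A)^2-\sigma\cdot B$. In general we mollify $A$, which approximates $A$ in $L^3$ and $B$ in $L^{3/2}$, and we approximate $\psi$ in $H^1$, hence in $L^6$, by functions in $C_c^\infty$. All three terms converge by H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{regularity}, $\psi\in H^1$, so \eqref{zeromode} holds almost everywhere and $0<\|\psi\|_6<\infty$. Using in turn \eqref{sobolev}, Lemma \ref{diamagnetic}, Lemma \ref{square} and H\"older's inequality, we get
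\begin{align*}
2S_3\|\psi\|_6^2&\le2\,\|\nabla|\psi|\|_2^2\le\|\nabla_A\psi\|_2^2\\
&=\int_{\R^3}\langle\psi,\sigma\cdot B\,\psi\rangle\,dx\le\|B\|_{3/2}\|\psi\|_6^2 .\qedhere
\end{align*}
\end{proof}

\section{Is Lemma \ref{diamagnetic} optimal?}

The lemma has no local counterpart. For a constant unit spinor $\phi_0$, the function $\psi=|x|^{-3}(\sigma\cdot x)\phi_0$ solves \eqref{zeromode} with $A=0$ away from the origin, and there
$$
|\nabla\psi|^2=6|x|^{-6}=\tfrac32\,|\nabla|\psi||^2 .
$$
So the constant $3/2$ in the refined Kato inequality cannot be improved, and the integration in Lemma \ref{diamagnetic} is essential.

We do not know the best constant in the lemma for $A\in L^3$, but it is at most $3$. Indeed, the zero mode $\psi=(1+|x|^2)^{-3/2}(1+i\sigma\cdot x)\phi_0$ of \cite{LY} has $|\psi|=(1+|x|^2)^{-1}$ and $B=12\langle\psi,\sigma\psi\rangle$. By Lemma \ref{square},
$$
\|\nabla_A\psi\|_2^2=12\,\|\psi\|_4^4=\frac{3\pi^2}2,\qquad\text{while}\qquad\|\nabla|\psi|\|_2^2=\frac{\pi^2}2 .
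$$
In particular, the sharp bound $4S_3$ of Wang and Zhang cannot be reached just by improving this constant.

\section{Proof of Theorem \ref{general}}

Identity \eqref{clifford} holds with $\gamma$ in place of $\sigma$. Each of the three lemmas needs one change.

In Lemma \ref{regularity} the fundamental solution is now $i\gamma\cdot x/(|\Sp^{d-1}|\,|x|^d)$. By \eqref{hls}, $T_a$ has norm at most $C_r\|a\|_d$ on $L^r$ for $\frac d{d-1}<r<\infty$. The same proof, with the exponents $p$, $2$ and $\frac{2d}{d-2}$, gives $\psi\in H^1(\R^d:\C^N)$.

In Lemma \ref{diamagnetic} the dimension entered only in the bound on the matrix $\sum_j\gamma_j\eta\,\xi_j^*$ in \eqref{third}. The $m$-th column of this matrix is $(\gamma\cdot c)\eta$, where $c_j$ is the complex conjugate of the $m$-th component of $\xi_j$, and
$$
|(\gamma\cdot c)\eta|^2\le\big(|\re c|+|\im c|\big)^2\le2|c|^2 .
$$
Summing over $m$ gives $|\gamma\cdot\nabla M|^2\le|v|^2+2|\xi|^2$. This is stronger than the final bound in \eqref{third}, so $2\|\nabla|\psi|\|_2^2\le\|\nabla_A\psi\|_2^2$ in every dimension.

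In Lemma \ref{square} the matrix $\sigma\cdot B$ is replaced by $F=-i\sum_{j<k}B_{jk}\gamma_j\gamma_k$, and the approximation takes place in $L^d$, $L^{d/2}$ and $H^1$. We bound $F$ as in \cite[Appendix B]{FL}. At a given point, choose an orthonormal basis $e_1,\dots,e_d$ of $\R^d$ in which the antisymmetric matrix $(B_{jk})$ has its normal form. Then
$$
F=-i\sum_{m=1}^\nu b_m\,(\gamma\cdot e_{2m-1})(\gamma\cdot e_{2m}),\qquad\sum_{m=1}^\nu b_m^2=|B|^2 .
$$
The matrices $\gamma\cdot e_j$ are unitary, so the operator norm of $F$ is at most $\sum_m|b_m|\le\nu^{1/2}|B|$.

Together with \eqref{sobolev} and H\"older's inequality, these facts give
$$
2S_d\|\psi\|_{2d/(d-2)}^2\le\|\nabla_A\psi\|_2^2=\int_{\R^d}\langle\psi,F\psi\rangle\,dx\le\nu^{1/2}\|B\|_{d/2}\|\psi\|_{2d/(d-2)}^2 ,
$$
which proves the theorem. \qed

\end{document}
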